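\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The second projection problem far from the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in high dimensions a $C^2_+$ convex body $K$ homothetic to its second projection body is an ellipsoid, provided that every cylinder containing $K$ has volume at least $n^{1/2-c}V(K)$. Without smoothness this is false. We also classify the periodic points of the mixed projection centroid operators in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
We work in $\R^n$, $n\geq3$, with unit ball $B^n$ and unit sphere $S^{n-1}$. For a convex body $K$ we denote by $h_K$ its support function, by $V(K)$ its volume, and by $K|E$ its orthogonal projection onto a subspace $E$. Lower dimensional volume is written $|\cdot|$. The projection body of order $i$ is defined through the $i$th area measure by
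\[h_{\Pi_iK}(x)=\frac12\int_{S^{n-1}}|x\cdot u|\,dS_i(K,u),\]
and $\Pi=\Pi_{n-1}$. Thus $h_{\Pi K}(x)$ is the volume of $K|x^\perp$ for $x\in S^{n-1}$.

The second projection problem \cite[Problem 4.5]{Gardner} asks for all bodies with $\Pi^2K$ homothetic to $K$. These are the bodies at which $\Pi$ fails to decrease Petty's functional $V(\Pi K)/V(K)^{n-1}$. It is now known that the minimizers of this functional are the ellipsoids \cite{CFLXX,OpenAI}, but there are further solutions. Weil \cite{Weil} found all polytopal ones, and every Cartesian product of ellipsoids and symmetric planar bodies is a solution. Saroglou and Zvavitch \cite{SZ} proved uniqueness when the curvature function is uniformly close to a constant. Ivaki \cite{Iv2} proved it in a $C^2$-neighborhood of the ball, and extended this to $\Pi_i^2$ in \cite{Iv1}. These proofs linearize at the ball, so they apply only in small neighborhoods, which contain none of the products.

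Our main result holds in a range that does contain products, and shows that smoothness alone excludes them. For $K$ origin-symmetric with radial function $\rho_K$, put
\[z(K)=\min_{x\in S^{n-1}}\frac{2\rho_K(x)h_{\Pi K}(x)}{V(K)}.\]
This affine invariant is the least volume of a cylinder containing $K$, divided by $V(K)$. It equals $1$ for cylinders and is asymptotic to $\sqrt{2n/\pi}$ for ellipsoids. Every solution of the problem has a center of symmetry, which we take as the origin.

\begin{theorem}\label{thm1}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $n\geq n_0$ and let $K\subset\R^n$ be a convex body of class $C^2_+$ such that $\Pi^2K$ is homothetic to $K$. If $z(K)\geq n^{\frac12-c}$, then $K$ is an ellipsoid.
\end{theorem}

No bound on the curvature is assumed. The condition on $z$ is a one-sided $C^0$ condition. By Cauchy's surface area formula it holds, for large $n$, whenever the ratios of circumradius to inradius of $K$ and of $\Pi K$ are at most $n^{c/3}$. Smoothness cannot be dropped: the solution $B^{n/2}\times B^{n/2}$ has $z\sim\sqrt{n/\pi}$.

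The centroid body $\Gamma M$ of an origin-symmetric convex body $M$ has support function $(n+1)\int_M|u\cdot x|\,dx$. The curvature image $\Lambda M$ is the origin-symmetric body with curvature function $h_M^{-n-1}$. They are related by $\Gamma M^{\ast}=2\Pi\Lambda M$, where $M^{\ast}$ is the polar body. For these two classes the hypotheses of Theorem \ref{thm1} can be omitted.

\begin{corollary}\label{cor}
There is an absolute $c'>0$ such that, for $n$ large, a convex body $K$ homothetic to $\Pi^2K$ is an ellipsoid in each of the following cases.
\begin{enumerate}
\item $K$ is of class $C^2_+$ and some linear image of $K$ has all its principal radii of curvature in $[1,n^{c'}]$.
\item $K$ is the centroid body or the curvature image of an origin-symmetric convex body.
\end{enumerate}
\end{corollary}

Theorem \ref{thm1} is not a complete solution of the problem. It does not cover low dimensions, non-smooth bodies, or bodies with small $z$, and our exponent $c$ is small.

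The proof uses no spherical harmonics. We bound the largest principal curvature of $K$ by an average of that of $\Pi K$ along a shadow boundary. The Alexandrov--Fenchel inequality shows that this averaging contracts strongly, so the mere finiteness of the curvatures improves to quantitative $L^p$ bounds. These bounds then turn an exact integral inequality, \eqref{key} below, into the statement that a linear image of $K$ is umbilic.

The second subject of \cite{Iv1} is the operator $\Gamma\Pi_i^{\ast}$, where $\Pi_i^{\ast}K=(\Pi_iK)^{\ast}$. For $i=n-1$, Lutwak's projection centroid conjectures \cite[Problem 12.9]{Lut} were settled by Milman, Shabelman and Yehudayoff \cite{MSY}; see \cite{DW,LX} for an account and for $L_p$ versions. Their idea of differentiating along continuous Steiner symmetrization also removes the closeness assumption from \cite[Theorem 1.2(2)]{Iv1}.

\begin{theorem}\label{thm2}
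Let $n\geq3$ and $1\leq i\leq n-2$. If $(\Gamma\Pi_i^{\ast})^jK$ is homothetic to the convex body $K$ for some $j\geq1$, then $K$ is a ball.
\end{theorem}

\section{Preliminaries}
Our reference for mixed volumes is \cite{Schneider}. Throughout, $k=n-1$, and $C$ denotes absolute constants. For symmetric matrices we write $Q[x]=Qx\cdot x$ and $Q:Q'=\tr QQ'$. The Hilbert--Schmidt norm is $|Q|$, the operator norm is $\|Q\|$, and $P_u=I-u\otimes u$.

Let $K$ be origin-symmetric and of class $C^2_+$, and let $h=h_K$. The Hessian $A=D^2h(u)$ is positive definite on $u^\perp$. On this space put
\[f=\det A,\quad W=A^{-1},\quad H=\frac{\tr W}{k},\quad Z=W-HP_u,\quad G=\|W\|.\]
We extend $W$ and $Z$ to $\R^n$ by $Wu=Zu=0$. The surface area measure and the normalized cone-volume measure are
\[dS=f\,du,\qquad d\mu=\frac{hf\,du}{nV(K)}.\]
The boundary point with normal $u$ is $X=hu+\nabla h$, where $\nabla$ is the spherical gradient.

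\subsection{Integral formulas}
The divergence theorem on $\partial K$, applied to linear vector fields and to fields linear in the normal, gives
\begin{equation}\label{stein}
\int hH\,dS=\int dS,\qquad\int W\,dS=\int(\tr W)\,u\otimes u\,dS.
\end{equation}
The tensor $fW$ is divergence free on the sphere. Fix $x\in S^{n-1}$ and $\psi\in C^1(S^{n-1})$. Integrating the divergence of $\psi fWx$ over a hemisphere gives
\begin{equation}\label{trace}
\int_{S^{n-1}\cap x^\perp}\psi\,W[x]f\,du=\int_{\{x\cdot u>0\}}\big((x\cdot u)\psi\tr W-Wx\cdot\nabla\psi\big)\,dS.
\end{equation}
For $h$ only of class $C^2$ this follows by approximation. The Hessian of the support function of $K|x^\perp$ is a compression of $A$. Hence the curvature function and the Weingarten map of $K|x^\perp$ at $u\in x^\perp$ are
\begin{equation}\label{proj}
W[x]f\qquad\text{and}\qquad W-\frac{Wx\otimes Wx}{W[x]}.
\end{equation}

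If $\psi$ is continuous, its cosine transform $\mathcal C\psi(x)=\int|x\cdot u|\psi(u)\,du$ is $C^2$ away from the origin \cite{Yves}, and
\begin{equation}\label{hess}
D^2\mathcal C\psi(x)=2\int_{S^{n-1}\cap x^\perp}\psi(u)\,u\otimes u\,du,\qquad x\in S^{n-1}.
\end{equation}
In particular $\Pi K$ is of class $C^2_+$.

\subsection{Poincar\'e inequalities}
Hilbert's local form of the Brunn--Minkowski inequality (see \cite{IM}) states that
\begin{equation}\label{hilbert}
\Var_\mu\psi\leq\frac1k\int hW[\nabla\psi]\,d\mu,\qquad\psi\in C^1(S^{n-1}).
\end{equation}
Equality holds for the odd functions $\ell_y(u)=y\cdot u/h(u)$, $y\in\R^n$, and
\begin{equation}\label{linear}
hW[\nabla\ell_y]=\frac1hW[y-\ell_yX].
\end{equation}
Apply \eqref{hilbert} to the square and then to the fourth power of a function of mean zero, and use H\"older's inequality. This gives, with norms in $L^q(\mu)$,
\begin{equation}\label{Lq}
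\Big\|\psi-\int\psi\,d\mu\Big\|_q\leq\frac C{\sqrt n}\big\|hW[\nabla\psi]\big\|_{q/2}^{1/2},\qquad q=2,4,8.
\end{equation}

Let $\bar H$ be the mean of $H$ with respect to $S$, and let $R=\max h$. The normalized second mean curvature is $H_2=H^2-|Z|^2/(k(k-1))$. So the Alexandrov--Fenchel inequality $\int dS\int H_2\,dS\leq(\int H\,dS)^2$ takes the form (cf.\ \cite{Perez})
\begin{equation}\label{schur}
\int(H-\bar H)^2dS\leq\frac1{k(k-1)}\int|Z|^2dS.
\end{equation}
The hypersurface $\partial K$ has non-negative Ricci curvature and intrinsic diameter at most $\pi R$. By the bound $\lambda_1\geq\pi^2/\operatorname{diam}^2$ of Zhong and Yang \cite{ZY} and smooth approximation, its Poincar\'e constant is at most $R^2$. We apply this to the odd map $u-\bar HX$, whose differential is $W-\bar HP_u$ and whose tangential part is $-\bar H\nabla h$. Since $\bar H\geq1/R$ by \eqref{stein}, we get from \eqref{schur} that
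\begin{equation}\label{umbilic}
\int|\nabla h|^2dS\leq2R^4\int|Z|^2dS.
\end{equation}

\subsection{Projections of codimension two}
\begin{lemma}\label{fenchel}
For every convex body $L$ and every two-dimensional subspace $E$,
\[\big|(\Pi L)|E\big|\leq C\,V(L)\,\big|L|E^\perp\big|.\]
\end{lemma}
\begin{proof}
Let $y$ be uniformly distributed in $\Omega=L|E^\perp$, and let $D_y\subset E$ be the difference body of $L\cap(E+y)$. By Fubini's theorem, $(\Pi L)|E$ is the Minkowski average $\bar D=\E D_y$, rotated by a right angle and dilated by $|\Omega|$. The Rogers--Shephard inequality gives $|\Omega|\,\E|D_y|\leq6V(L)$. It therefore suffices to prove $|\bar D|\leq C\,\E|D_y|$. After a linear map of $E$ we may assume $B^2\subset\bar D\subset\sqrt2B^2$.

For a unit vector $w$, the function $y\mapsto h_{D_y}(w)$ is concave and non-negative. By Berwald's inequality its second moment is at most twice its squared mean. By the Paley--Zygmund inequality it is at least $1/2$ with probability at least $1/8$. Also, the circumradius of $D_y$ has mean less than $3$, so it exceeds $48$ with probability at most $1/16$.

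By pigeonholing, there are a unit vector $e$ and a set $\Omega_1$ of probability at least $1/C$ on which $D_y$ contains a vector $e_y/2$ with $|e_y-e|\leq1/200$. Taking $w\perp e$, we find a set $\Omega_2$ of probability at least $1/16$ on which $D_y$ contains a vector $q_y$ with $|q_y|\leq48$ and $|\det(e,q_y)|\geq1/2$. If $y\in\Omega_1$ and $y'\in\Omega_2$, then $D_{(y+y')/2}\supset\frac12(D_y+D_{y'})$ has area at least $\frac12|\det(e_y,q_{y'})|\geq1/8$. By the Brunn--Minkowski inequality, $\frac12(\Omega_1+\Omega_2)$ has probability at least $1/C$.
\end{proof}

\section{The second projection problem}
Let $K$ be as in Theorem \ref{thm1} and put $D=n^c$. We write $a\lesssim b$ for $a\leq CD^Cb$. Only finitely many such estimates occur. So, by taking $c$ small and $n_0$ large, we may assume that every implied factor is at most $n^{1/100}$.

The hypotheses are invariant under linear maps, and the law of $u/h(u)$ under $\mu$ transforms contragrediently. We may thus assume
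\begin{equation}\label{position}
\int\frac{u\otimes u}{h^2}\,d\mu=\frac In.
\end{equation}
Define $L$ by the first of the equations
\begin{equation}\label{pair}
\Pi K=\frac{\sqrt n}2V(K)L,\qquad\Pi L=\frac{\sqrt n}2V(L)K.
\end{equation}
The second follows because $\Pi L$ is a dilate of $K$ and $\int h_{\Pi K}dS_L=\int h_{\Pi L}dS_K$. Quantities attached to $K$ are functions of $u$. Those attached to $L$ carry a prime and are functions of $x$. The normalized cone-volume measure of $L$ is denoted by $\nu$. From \eqref{position} and the assumption on $z(K)$ we obtain
\begin{equation}\label{hyp}
h'(x)=\sqrt n\int|\ell_x|\,d\mu\leq1,\qquad|x\cdot u|\leq D\,h(u)h'(x),\qquad h\geq\frac1D.
\end{equation}
The middle inequality says that $x/h'(x)\in DK$, and equally that $u/h(u)\in DL$.

For $u\in S^{n-1}$, let $\nu_u$ be the normalized cone-volume measure of $L|u^\perp$. By \eqref{proj},
\[d\nu_u=\frac{h'f'\,W'[u]}{k\,h_{\Pi L}(u)}\,dx\qquad\text{on }S^{n-1}\cap u^\perp.\]
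Put $TF(u)=\int F\,d\nu_u$. From now on, $\E$ denotes expectation for the random orthogonal pair $(u,x)$ with law $d\mu(u)\,d\nu_u(x)$. Interchanging $K$ and $L$ produces a second law on such pairs. Statements whose proofs are symmetric in $K$ and $L$ will be used for both laws.

The last part of the next lemma is analogous to the spectral bound that log-concavity gives for bases of a matroid \cite{ALOV}.

\begin{lemma}\label{coupling}
The vector $x$ has law $\nu$, and
\begin{equation}\label{tyler}
\int\frac{x\otimes x}{h'W'[u]}\,d\nu_u=\frac{A(u)}{k\,h(u)},\qquad\E\Big(\frac{u\otimes u}{W'[u]}\,\Big|\,x\Big)=\frac{A'(x)}k.
\end{equation}
Moreover, for $p\geq2$,
\begin{equation}\label{mixing}
\|TF-\E F\|_2\leq k^{-1/2}\|F\|_2,\qquad\|TF\|_p\leq\|F\|_1+2k^{-1/p}\|F\|_p.
\end{equation}
\end{lemma}
\begin{proof}
The first identity in \eqref{tyler} follows from \eqref{hess} and \eqref{pair}. The density of $(u,x)$ is proportional to $f(u)h'(x)f'(x)W'(x)[u]$. The integral of $f\,u\otimes u$ over $S^{n-1}\cap x^\perp$ is a constant multiple of $A'(x)$, and $W':A'=k$. This gives the law of $x$ and the second identity.

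Let $\psi(u)$ be continuous with $\E\psi=0$. By \eqref{hess}, a constant multiple $\phi$ of $\mathcal C(\psi f)$ satisfies
\[Y:=W'^{1/2}(D^2\phi)W'^{1/2}=k\,\E(\psi\,w\otimes w\mid x),\qquad w=\frac{W'^{1/2}u}{|W'^{1/2}u|}.\]
Clearly $\tr Y=k\,\E(\psi\mid x)$. Since $k\,\E(w\otimes w\mid x)=P_x$, the Cauchy--Schwarz inequality gives $|Y|^2\leq k\,\E(\psi^2\mid x)$. The mixed volumes of $\phi$ with $L$ are
\[\frac{V(\phi,L,\dots,L)}{V(L)}=\frac{\E\tr Y}k=0,\qquad\frac{V(\phi,\phi,L,\dots,L)}{V(L)}=\frac{\E\big((\tr Y)^2-|Y|^2\big)}{k(k-1)}.\]
By the Alexandrov--Fenchel inequality the second is non-positive. Therefore $\|\E(\psi\mid x)\|_2\leq k^{-1/2}\|\psi\|_2$, and the first bound in \eqref{mixing} is the dual statement. The second follows by interpolation with $\|TF-\E F\|_\infty\leq2\|F\|_\infty$.
\end{proof}

We first measure curvature in an affinely invariant way. Put
\[g(u)=\max_{y\in K\cap u^\perp}\frac{W[y]}{h(u)},\]
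and define $g'$ likewise for $L$.

\begin{lemma}\label{pointwise}
For all $u\in S^{n-1}$ and $v\in u^\perp$,
\begin{equation}\label{nondeg}
h_{K\cap u^\perp}(v)\leq C\sqrt n\int\frac{|x\cdot v|}{h'}\,d\nu_u.
\end{equation}
Consequently,
\begin{equation}\label{sub}
g(u)\leq\frac C{h(u)^2}\int\frac{W'[u]}{h'}\,d\nu_u\leq CD^2\,Tg'(u).
\end{equation}
\end{lemma}
\begin{proof}
Let $|v|=1$ and $E=\operatorname{span}\{u,v\}$. By Cauchy's projection formula, the integral in \eqref{nondeg} equals $2\big|L|E^\perp\big|/(k\,h_{\Pi L}(u))$. The body $K|E$ contains a parallelogram of area $2h(u)h_{K\cap u^\perp}(v)$. So \eqref{nondeg} follows from Lemma \ref{fenchel} and \eqref{pair}.

By \eqref{nondeg}, the Cauchy--Schwarz inequality and \eqref{tyler},
\[h_{K\cap u^\perp}(v)^2\leq C\,\frac{A[v]}{h(u)}\int\frac{W'[u]}{h'}\,d\nu_u.\]
Given $y\in K\cap u^\perp$, take $v=Wy$, so that $h_{K\cap u^\perp}(v)\geq W[y]=A[v]$. This proves the first inequality in \eqref{sub}. The second holds because $u/h(u)\in DL\cap x^\perp$.
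\end{proof}

The next lemma is the step that separates smooth solutions from products.

\begin{lemma}\label{moments}
We have $1\lesssim h,h'\lesssim1$ and $\|G\|_{20}+\|G'\|_{20}\lesssim1$. Moreover,
\begin{equation}\label{euclid}
G\lesssim TG',\qquad\int(x\cdot v)^2d\nu_u\gtrsim\frac{|v|^2}n\quad(v\in u^\perp),
\end{equation}
and the same holds with $K$ and $L$ interchanged.
\end{lemma}
\begin{proof}
Put $\sigma=\E h'^{-2}$. Sum \eqref{linear}, written for $L$, over an orthonormal basis. The sum does not depend on the basis, so it is at least $\tr W'/h'$. The equality case of \eqref{hilbert} then gives $\E(H'/h')\leq\sigma$. Next, $W'[u]\leq|W'u|^2/W'[u]$, so \eqref{tyler} gives $\E(W'[u]\mid x)\leq H'$. Hence \eqref{sub} and $h\geq1/D$ yield $\E g\lesssim\sigma$. By \eqref{sub} for $L$ we also have $\E g'\lesssim\sigma$.

Now \eqref{sub} and \eqref{mixing} imply
\[\|g\|_{20}+\|g'\|_{20}\lesssim\sigma+k^{-1/20}\big(\|g\|_{20}+\|g'\|_{20}\big).\]
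Both bodies are of class $C^2_+$, so these norms are finite and the last term can be absorbed. Thus $\|g\|_{20}+\|g'\|_{20}\lesssim\sigma$.

It remains to bound $\sigma$. If $y\in K$, then $y-\ell_yX\in2K\cap u^\perp$. By \eqref{linear},
\begin{equation}\label{carre}
hW[\nabla\ell_y]\leq4g\qquad(y\in K).
\end{equation}
Consider $t=x\cdot u/(h(u)h'(x))$ under the product measure $\mu\otimes\nu$. By \eqref{position} and \eqref{hyp}, $\|t\|_1=n^{-1/2}$ and $\|t\|_2^2=\sigma/n$. Since $x/h'(x)\in DK$, \eqref{carre} and \eqref{Lq} give $\|t\|_4^2\lesssim\sigma/n=\|t\|_2^2$. H\"older's inequality now yields $\|t\|_2\lesssim\|t\|_1$, that is, $\sigma\lesssim1$.

For $y\in K$, \eqref{position}, \eqref{hilbert} and \eqref{carre} give $|y|^2/n\leq4\E g/k$. Therefore $h\lesssim1$, and then $h'\gtrsim1$ by \eqref{hyp}. It follows that $g$ is comparable to $G$, and $g'$ to $G'$. The remaining assertions follow from Lemma \ref{pointwise}.
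\end{proof}

In particular, $\mu$ and $\nu$ are comparable to the normalized surface area measures.

\begin{lemma}\label{quadratic}
Let $Q$ be a symmetric matrix and $\bar Q=\int Q[x]\,d\nu$. For every $u\in S^{n-1}$,
\[|\bar Q|\lesssim\frac{|Q|}{\sqrt n},\qquad\|Q[x]-\bar Q\|_{L^4(\nu)}\lesssim\frac{|Q|}n,\qquad\|Q[x]-\bar Q\|_{L^2(\nu_u)}\lesssim\frac{|Q|}n.\]
The same holds with $K$ and $L$ interchanged.
\end{lemma}
\begin{proof}
By \eqref{Lq} and Lemma \ref{moments}, $\|x\cdot v\|_{L^8(\nu)}\lesssim|v|/\sqrt n$. Diagonalizing $Q$, we obtain the first bound and $\||Qx|\|_{L^8(\nu)}\lesssim|Q|/\sqrt n$. Another application of \eqref{Lq} gives the second bound. For $F\geq0$ of class $C^1$, \eqref{trace} and \eqref{pair} give
\[\int F\,d\nu_u\lesssim\int G'\Big(\sqrt n\,|x\cdot u|F+\frac{|\nabla F|}{\sqrt n}\Big)d\nu.\]
Take $F=(Q[x]-\bar Q)^2$, so that $|\nabla F|\leq4|Q[x]-\bar Q|\,|Qx|$. By H\"older's inequality both terms are $\lesssim|Q|^2/n^2$.
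\end{proof}

To obtain exact uniqueness, all error terms must be bounded by the deviation from umbilicity. Set
\[\delta=\frac1n\E\big(|Z|^2+|Z'|^2\big),\qquad m=n^{1/8},\qquad\theta=\frac Hh,\qquad\theta'=\frac{H'}{h'}.\]

\begin{lemma}\label{deficit}
The following estimates hold for $K$, and the first two also hold for $L$:
\begin{gather}
\E\big(G^2\mathbf 1_{\{G>m\}}\big)\lesssim\delta/n,\label{tail}\\
\Var h+\Var\theta\lesssim m\delta,\label{var}\\
|\E(Z/h)|+|\E(hZ)|\lesssim\sqrt{m\delta}.\label{mean}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{schur} and \eqref{umbilic},
\begin{equation}\label{basic}
\E(H-\bar H)^2\lesssim\delta/n,\qquad\E|\nabla h|^2\lesssim n\delta.
\end{equation}
Choose $1\leq\lambda\lesssim1$ such that $G\leq\lambda TG'$ and such that the interchanged inequality holds too. By Lemma \ref{moments} there is $s\lesssim1$, exceeding $\bar H+2$ and $\bar H'+2$, for which $\mu(G>s)$ and $\nu(G'>s)$ are at most $(8\lambda)^{-2}$. We have $(G-\lambda s)_+\leq\lambda T(G'-s)_+$. So \eqref{mixing}, with $p=20$, gives
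\[\|(G-\lambda s)_+\|_p\leq\tfrac12\|(G'-s)_+\|_p.\]
Hence
\[\|(G-s)_+\|_p\leq\tfrac12\|(G'-s)_+\|_p+\lambda s\,\mu(G>s)^{1/p}.\]
Adding the interchanged inequality, we find
\[\E(G-s)_+^{20}\lesssim\mu(G>s)+\nu(G'>s)\lesssim n\delta.\]
The last step uses \eqref{basic} and the fact that $G>s$ forces $H-\bar H>1$ or $|Z|>1$. Since $m\geq2s$, the left side of \eqref{tail} is $\lesssim m^{-18}n\delta\leq\delta/n$.

By \eqref{hilbert}, $\Var h\lesssim n^{-1}\E(G|\nabla h|^2)$. As $|\nabla h|\lesssim1$, this gives $\Var h\lesssim1/n$. Splitting instead at $G=m$ and using \eqref{tail} and \eqref{basic} gives $\Var h\lesssim m\delta$. Together with \eqref{basic}, this proves \eqref{var}.

By \eqref{position}, the function $\psi=\theta-(\E\theta)h^{-2}$ has mean zero. By \eqref{var}, $\E\psi^2\lesssim m\delta$. Formulas \eqref{stein} and \eqref{position} give
\[\E(Z/h)=\E\big(\theta\,(n\,u\otimes u-I)\big)=n\,\E(\psi\,u\otimes u).\]
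Pairing with an arbitrary $Q$ and using Lemma \ref{quadratic}, we get $|\E(Z/h)|\lesssim\sqrt{m\delta}$. Finally,
\[\big|\E(hZ)-(\E h^2)\,\E(Z/h)\big|\lesssim\sqrt{\Var h}\,\sqrt{n\delta}\lesssim\sqrt\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: an exact inequality.} Put
\[r=\frac{|W'u|^2}{W'[u]}-W'[u],\qquad0\leq r\leq G'.\]
By \eqref{tyler},
\[\E\frac{h^2|Wx|^2}{h'W'[u]}=\E(hH),\qquad\E\big(h'W'[u]\big)=\E(h'H')-\E(h'r).\]
The sum of the two left sides is at least $2\E(h|Wx|)$. Thus
\[J:=\E\Big(h\big(|Wx|-H\big)+\tfrac12h'r\Big)\leq\tfrac12\E(h'H'-hH).\]
If $J'$ denotes the same quantity with $K$ and $L$ interchanged, then
\begin{equation}\label{key}
J+J'\leq0.
\end{equation}
With $\xi=hZ[x]$ we have
\begin{equation}\label{split}
J=\E\big(h(|Wx|-W[x])\big)+\E\xi+\tfrac12\E(h'r).
\end{equation}

\emph{Step 2: the first term of \eqref{split}.} Fix $u$ and let $a=\int Z(u)[x]\,d\nu(x)$. For unit $x\in u^\perp$,
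\[|Wx|^2-W[x]^2=|(Z-aP_u)x|^2-(Z[x]-a)^2.\]
By \eqref{euclid}, the $\nu_u$-integral of the first term on the right is $\gtrsim|Z-aP_u|^2/n\geq|Z|^2/n$. By Lemma \ref{quadratic}, that of the second is $\lesssim|Z|^2/n^2$. Since $|Wx|+W[x]\leq2G$, we obtain
\begin{equation}\label{gain}
\E\big(h(|Wx|-W[x])\big)\gtrsim\frac1{mn}\E\big(|Z|^2\mathbf 1_{\{G\leq m\}}\big).
\end{equation}

\emph{Step 3: the second term of \eqref{split}.} We claim that
\begin{equation}\label{cross}
|\E\xi|\lesssim\sqrt{\frac mn}\,\delta+\frac mn\,\E r.
\end{equation}
By Lemma \ref{quadratic}, $\xi$ is the sum of the function $ha$ of $u$ alone, whose $L^2$ norm is $\lesssim\sqrt\delta$, and a remainder whose $L^2$ norm is $\lesssim\sqrt{\delta/n}$. Apply \eqref{mixing} to the first part and the Cauchy--Schwarz inequality to the second. With \eqref{var} this gives
\begin{equation}\label{decor}
|\E(\theta'\xi)-\E\theta'\,\E\xi|\lesssim\sqrt{\frac mn}\,\delta.
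\end{equation}
Here $\E\theta'\gtrsim1$ by \eqref{stein}, so it suffices to estimate $\E(\theta'\xi)$.

Fix $u$ and let $Q=hZ(u)$, so that $Qu=0$ and $\tr Q=0$. Let $\widetilde W$ be the Weingarten map of $L|u^\perp$. By \eqref{proj},
\[\big|Q:\widetilde W-Q:Z'+H'Q[x]\big|\leq\|Q\|\,r,\qquad\big|\tr\widetilde W-(k-1)H'\big|\leq|Z'|.\]
The first bound uses $|P_uW'u|^2=r\,W'[u]$. The second holds because $|W'u|^2/W'[u]$ lies between the extreme principal curvatures of $L$. Formula \eqref{stein} for $L|u^\perp$ says that
\[\int\big(Q[x]\tr\widetilde W-Q:\widetilde W\big)\frac{d\nu_u}{h'}=0.\]
Inserting the two bounds and integrating in $u$, we get
\[\big|k\,\E(\theta'\xi)-\E\big(hZ:Z'/h'\big)\big|\lesssim\E\big(|Z'|\,|\xi|\big)+\E(Gr)\lesssim\sqrt n\,\delta+m\,\E r.\]
In the last step we used \eqref{tail} and
\[Gr\leq mr+G^2\mathbf 1_{\{G>m\}}+G'^2\mathbf 1_{\{G'>m\}}.\]
Finally, \eqref{mixing} applied entrywise and \eqref{mean} give
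\[\big|\E(hZ:Z'/h')\big|\lesssim|\E(hZ)|\,|\E(Z'/h')|+\sqrt n\,\delta\lesssim\sqrt{mn}\,\delta.\]
Together with \eqref{decor}, these estimates prove \eqref{cross}. After interchanging $K$ and $L$, the product of means becomes $|\E(h'Z')|\,|\E(Z/h)|$, which \eqref{mean} bounds in the same way. So \eqref{cross} holds for the interchanged pair as well.

\emph{Step 4: conclusion.} The term $\frac mn\E r$ in \eqref{cross} is absorbed by the last term of \eqref{split}. Since $|Z|^2\leq nG^2$, \eqref{tail} gives
\[\frac1n\E\big(|Z|^2\mathbf 1_{\{G\leq m\}}+|Z'|^2\mathbf 1_{\{G'\leq m\}}\big)\geq\frac\delta2.\]
Therefore \eqref{key}, \eqref{gain} and \eqref{cross} imply $\delta/m\lesssim\sqrt{m/n}\,\delta$, that is, $\delta\lesssim n^{-5/16}\delta$. Hence $\delta=0$. By \eqref{umbilic}, $K$ is a ball in the position \eqref{position}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Suppose that the principal radii of $K$ lie in $[1,D]$, where now $D=n^{c'}$. Then $1\leq h\leq D$ and $D^{-1}P_u\leq W\leq P_u$. For a unit vector $x$, \eqref{stein} gives $\|x\cdot u\|_{L^2(\mu)}\gtrsim n^{-1/2}$, while \eqref{Lq} gives $\|x\cdot u\|_{L^4(\mu)}\lesssim n^{-1/2}$. By H\"older's inequality, $\|x\cdot u\|_{L^1(\mu)}\gtrsim n^{-1/2}$. Hence $z(K)\gtrsim\sqrt n$, and Theorem \ref{thm1} applies if $c'$ is small.

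(2) If $K$ is a solution, so is $\Pi K$. In view of $2\Pi\Lambda M=\Gamma M^{\ast}$, we may therefore assume $K=\Gamma M$, with the uniform distribution on $M$ having covariance matrix $I$. Let $u,v$ be orthonormal, and let $\varphi$ be the density of $(y\cdot u,y\cdot v)$ for $y$ uniform in $M$. By \eqref{hess},
\[D^2h_K(u)[v]=2(n+1)V(M)\int_{\R}s^2\varphi(0,s)\,ds.\]
As an isotropic log-concave density in the plane, $\varphi$ is at least $1/C$ on the disc of radius $1/C$ and at most $Ce^{-|\cdot|/C}$ everywhere. So the ratio of any two principal radii of $K$ is bounded by an absolute constant, and (1) applies.
\end{proof}

\section{The mixed projection centroid problem}
\begin{proof}[Proof of Theorem \ref{thm2}]
For a convex body $K$ and an origin-symmetric convex body $M$, Fubini's theorem gives
\[V(\Gamma M,K[i],B^n[n-1-i])=\frac2n\int_{S^{n-1}}h_{\Pi_iK}\,\rho_M^{n+1}\,dx.\]
Let $\mathcal E(K,M)$ be this number divided by
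\[V(K[i+1],B^n[n-1-i])^{\frac i{i+1}}\,V(M)^{\frac{n+1}n}.\]
It is unchanged by homotheties of $K$ and dilations of $M$. By the Alexandrov--Fenchel inequality, $\mathcal E(\cdot,M)$ is minimized by $\Gamma M$. By H\"older's inequality, $\mathcal E(K,\cdot)$ is minimized exactly by the dilates of $\Pi_i^{\ast}K$. Thus $\mathcal E$ does not increase when $\Gamma$ and $\Pi_i^{\ast}$ are applied alternately, and it is constant along a periodic orbit. Hence, if $K$ is as in the theorem, then $M=\Pi_i^{\ast}K$ is a dilate of $\Pi_i^{\ast}\Gamma M$. By the formula for intrinsic volumes of zonoids \cite[Section 5.3]{Schneider}, there is $\alpha>0$ with
\begin{equation}\label{wedge}
\int_{M^i}|x\wedge x_1\wedge\dots\wedge x_i|\,dx_1\cdots dx_i=\alpha\|x\|_M,\qquad x\in\R^n.
\end{equation}

Fix a unit vector $e$, and let $M_0$ be the Steiner symmetral of $M$ in direction $e$. For $x\in M_0$ let $y=P_ex$, and let $y+b(y)e$ be the midpoint of the chord of $M$ over $y$. For $t\in\R$ put $x^t=x+tb(y)e$ and $M_t=\{x^t:x\in M_0\}$. All the $M_t$ have the same volume, $M_1=M$, and $M_{-1}$ is the mirror image of $M$. Define
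\[\Phi(t_0,\dots,t_i)=\int_{M_0^{i+1}}|x_0^{t_0}\wedge\dots\wedge x_i^{t_i}|\,dx_0\cdots dx_i.\]
The wedge product is an affine function of $(t_0,\dots,t_i)$, and for each value of these parameters it is non-zero almost everywhere. So $\Phi$ is convex and differentiable.

By \eqref{wedge}, $\Phi(t,1,\dots,1)=\alpha\int_{M_t}\|x\|_M\,dx$. This is smallest at $t=1$, because $M$ is a sublevel set of the integrand. By symmetry the gradient of $\Phi$ vanishes at $(1,\dots,1)$, which is thus a minimum point. So is $(-1,\dots,-1)$, and $\Phi(t,\dots,t)$ is constant on $[-1,1]$. It follows that the convex function $t\mapsto|x_0^t\wedge\dots\wedge x_i^t|$ is affine on $[-1,1]$ for almost every tuple.

Since $i+1\leq n-1$, the projections $y_0,\dots,y_i$ are linearly independent for almost every tuple. The wedge product then has the constant non-zero component $y_0\wedge\dots\wedge y_i$, which is orthogonal to its derivative
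\[\sum_{l=0}^i(-1)^lb(y_l)\,e\wedge y_0\wedge\dots\wedge\widehat{y_l}\wedge\dots\wedge y_i.\]
The remaining component lies, like the derivative, in $e\wedge\bigwedge^i\R^n$. So the norm is strictly convex in $t$ unless the derivative vanishes, that is, unless all $b(y_l)$ vanish. Hence $b=0$ almost everywhere, and $M$ is symmetric about $e^\perp$. As $e$ was arbitrary, $M$ is a ball. So is $(\Gamma\Pi_i^{\ast})^jK$, and therefore so is $K$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, \emph{Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid}, Ann. of Math. 199 (2024).
\bibitem{CFLXX} Chen, Feng, Li, Xi, Xu, \emph{Petty's conjectured projection inequality in dimension three}, preprint, 2026.
\bibitem{DW} J. Dai, T. Wang, \emph{A positive solution to the $L^p$ projection centroid conjecture}, arXiv:2605.20840.
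\bibitem{Gardner} R.J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press, 2006.
\bibitem{Iv1} M.N. Ivaki, \emph{The second mixed projection problem and the projection centroid conjectures}, J. Funct. Anal. 272 (2017).
\bibitem{Iv2} M.N. Ivaki, \emph{A local uniqueness theorem for minimizers of Petty's conjectured projection inequality}, Mathematika 64 (2018).
\bibitem{IM} M.N. Ivaki, E. Milman, \emph{Uniqueness of solutions to a class of isotropic curvature problems}, Adv. Math. 435 (2023).
\bibitem{LX} Y. Lin, S. Xing, \emph{Fixed point rigidity of the operator $\Gamma_p\Pi_p^{\ast}$ and the LYZ conjecture}, arXiv:2605.25666.
\bibitem{Lut} E. Lutwak, \emph{Selected affine isoperimetric inequalities}, Handbook of Convex Geometry, North-Holland, 1993.
\bibitem{Yves} Y. Martinez-Maure, \emph{Hedgehogs and zonoids}, Adv. Math. 158 (2001).
\bibitem{MSY} E. Milman, S. Shabelman, A. Yehudayoff, \emph{Fixed and periodic points of the intersection body operator}, arXiv:2408.08171.
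\bibitem{OpenAI} OpenAI, \emph{Petty's projection-volume conjecture in dimensions at least four}, preprint, 2026, github.com/openai/math.
\bibitem{Perez} D. Perez, \emph{On nearly umbilical hypersurfaces}, Ph.D. thesis, Universit\"at Z\"urich, 2011.
\bibitem{SZ} C. Saroglou, A. Zvavitch, \emph{Iterations of the projection body operator and a remark on Petty's conjectured projection inequality}, J. Funct. Anal. 272 (2017).
\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Weil} W. Weil, \emph{\"Uber die Projektionenk\"orper konvexer Polytope}, Arch. Math. 22 (1971).
\bibitem{ZY} J.Q. Zhong, H.C. Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A 27 (1984).
\end{thebibliography}

\end{document}
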